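\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cz}{Calder\'on--Zygmund }

\begin{document}
\title[One-sided bumping for matrix weights]{The exact threshold in one-sided bumping for matrix weighted estimates of Calder\'on--Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

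\begin{abstract}
We decide when the one-sided (separated) Orlicz bump condition implies two-weight estimates for \cz operators with matrix weights. The matrix form of the separated bump conjecture is false, already for the Hilbert transform, $2\times2$ weights and logarithmic bumps. In $L^2$ a Young function $\Phi$ suffices if and only if $\int^\infty dt/\sqrt{t\Phi(t)}<\infty$. In $L^p$, logarithmic bumps that exceed the critical scalar exponents by $\sigma_1,\sigma_2>0$ suffice if and only if $\sigma_1\sigma_2>1$. For matrices of size at least three we give an exact criterion for pairs of bumps of logarithmic type. We also find the exact threshold for the weak type. Sufficiency is reduced to a model sum built from distribution functions. Necessity comes from a Cantor-type example and from the main inequality for a Bellman function.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about bump conditions for pairs of matrix weights. Fix $1<p<\infty$. Let $U,V$ be measurable functions on $\R^n$ whose values are positive definite $d\times d$ matrices, with $\|U\|$ and $\|V^{-1}\|^{p'-1}$ locally integrable. We ask when every \cz operator $T$ satisfies
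\begin{equation}\label{strong}
\|U^{1/p}\,TF\|_{L^p}\le C\,\|V^{1/p}F\|_{L^p}
\end{equation}
for all bounded compactly supported $F\colon\R^n\to\R^d$. We use real scalars; complex weights are real weights of size $2d$.

Write $\av{h}{Q}$ for the average of $h$ over a cube $Q$, and put
\begin{equation}\label{uv}
\begin{gathered}
W(x,y)=\|U^{1/p}(x)V^{-1/p}(y)\|,\\
u_Q(x)=\av{W(x,\cdot)^{p'}}{Q}^{p-1},\qquad v_Q(y)=\av{W(\cdot,y)^{p}}{Q}^{p'-1}.
\end{gathered}
\end{equation}
The joint $A_p$ condition says that $\av{u_Q}{Q}$ is bounded, or equivalently that $\av{v_Q}{Q}$ is. It does not imply \eqref{strong}, even for $d=1$. To bump it means to replace these averages by larger norms.

\subsection{Orlicz norms and one-sided bumps}
A Young function is a convex function $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$, normalized by $\Phi(1)=1$. Let
$$
\|h\|_{\Phi,Q}=\inf\{\lambda>0\colon\av{\Phi(|h|/\lambda)}{Q}\le1\}.
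$$
For two Young functions, the \emph{one-sided bump condition} is
\begin{equation}\label{bump}
[W]_1:=\sup_Q\|u_Q\|_{\Phi_1,Q}^{1/p}<\infty,\qquad
[W]_2:=\sup_Q\|v_Q\|_{\Phi_2,Q}^{1/p'}<\infty.
\end{equation}
These two quantities make sense for any kernel $W\ge0$. For $d=1$ and $p=2$, the condition asks that $\|U\|_{\Phi_1,Q}\av{V^{-1}}{Q}$ and $\av{U}{Q}\|V^{-1}\|_{\Phi_2,Q}$ be bounded.

\subsection{History of the problem}
The natural restriction on the bumps, which comes from the work of P\'erez and Cruz-Uribe (see \cite{CMP}), is
\begin{equation}\label{perez}
\int_1^\infty\Big(\frac t{\Phi_1(t)}\Big)^{p'-1}\frac{dt}t<\infty,\qquad
\int_1^\infty\Big(\frac t{\Phi_2(t)}\Big)^{p-1}\frac{dt}t<\infty.
\end{equation}
For scalar weights, bumping both weights at once by such functions gives \eqref{strong}. This is due to Lerner \cite{Le} and, for $p=2$, to Nazarov, Reznikov, Treil and Volberg \cite{NRTV}. The \emph{separated bump conjecture} asserts that \eqref{bump} and \eqref{perez} are already enough. For scalar weights it was proved for logarithmic bumps in \cite{CRV}, and for wider classes in \cite{NRV} and \cite{La}. The recent preprint of Zhou \cite{Zh} gives the scalar theorem in $L^2$.

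Cruz-Uribe, Isralowitz and Moen \cite{CIM} extended the theorem with two simultaneous bumps to matrix weights. Whether the bumps can be separated for matrices has, to our knowledge, remained open, even for logarithmic bumps. The arguments of \cite{CRV,NRV,La} pass through testing conditions for positive operators, and the weighted maximal theorem behind those conditions fails in its convex body form \cite{NPST}. There is also reason to expect a different answer. Domelevo, Petermichl, Treil and Volberg \cite{DPTV} showed that the sharp one-weight $A_2$ exponent for matrices is $3/2$ rather than $1$; see \cite{BYY} for further lower bounds.

We show that the matrix conjecture is false, and we find what replaces \eqref{perez}. Our argument shares some features with the paper of Nazarov, Reznikov and Volberg \cite{NRV}. There each interval carries a whole distribution function instead of a few averages, and the Orlicz norm is read from it by means of a function $\Psi$. The one-sided hypothesis enters as a bound for the ratio of the Orlicz norm to the average, in terms of the unbumped product of averages. In our setting the relevant scalar weights change from cube to cube, so their distribution functions are not additive. We use a similar bound on the ratio to pass to distribution functions attached to the test functions. A second theme of \cite{NRV} is that a Bellman argument can be reversed, with weights assembled from small intervals up to large ones. In the same spirit, we prove that the general criterion is necessary.

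Below, $A\lesssim B$ means $A\le CB$, where $C$ may depend on $p,n,d,T,\Phi_1,\Phi_2$.

\section{A construction adapted from \cite{NRV}}
Given a Young function $\Phi$, define $\Psi$ on $(0,1]$ by
$$
s=\frac1{\Phi(t)},\qquad \Psi(s)=\frac{\Phi(t)}t,\qquad t\ge1.
$$
This is a variant of the function used in \cite{NRTV,NRV}. We have $\Psi(1)=1$, the function $\Psi$ is nonincreasing, and $s\Psi(s)=1/t$ increases with $s$.

\begin{defin}
The function $\Phi$ is of \emph{logarithmic type} if $\Psi(s^2)\le C\Psi(s)$ for $0<s\le1$.
\end{defin}

\begin{lemma}\label{orl}
Let $h\ge0$ on $Q$, and let $0<s\le1$.
\begin{enumerate}
\item[(a)] If $E\subset Q$ and $|E|\le s|Q|$, then $\int_Eh\le2|Q|\,\|h\|_{\Phi,Q}/\Psi(s)$.
\item[(b)] If $\av hQ\le A$ and $h\le A/s$, then $\|h\|_{\Phi,Q}\le A\Psi(s)$.
\item[(c)] For $\gamma>0$, the series $\sum_m\Psi(2^{-m})^{-\gamma}$ converges if and only if $\int_1^\infty(t/\Phi(t))^\gamma\,dt/t$ does.
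\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi(t)=1/s$, so that $st=1/\Psi(s)$. In (a) we may assume $\|h\|_{\Phi,Q}=1$. By convexity $h\le t+st\,\Phi(h)$, and we integrate this over $E$. In (b), convexity gives $\Phi(sth/A)\le(sh/A)\Phi(t)=h/A$, and we average over $Q$.

For (c), put $\rho(t)=\Phi(t)/t$ and define $t_m$ by $t_m\rho(t_m)=2^m$. Then $\Psi(2^{-m})=\rho(t_m)$. Since $\rho$ is nondecreasing,
$$
\min\{\rho(2^{m/2}),2^{m/2}\}\le\rho(t_m)\le\rho(2^m),
$$
and the claim follows.
\end{proof}

For integers $m\ge0$ put
$$
\alpha_m=\Psi_1(2^{-m})^{1/p},\qquad\beta_m=\Psi_2(2^{-m})^{1/p'}.
$$
Then $\alpha_0=\beta_0=1$, $\alpha_m\le\alpha_{m+1}\le2^{1/p}\alpha_m$ and $\beta_m\le\beta_{m+1}\le2^{1/p'}\beta_m$. Condition \eqref{perez} means that $\sum\alpha_m^{-p'}$ and $\sum\beta_m^{-p}$ converge. Assuming it, define for $k\ge0$
$$
N_k=\#\{m\ge0\colon\alpha_m\le2^k\},\qquad M_k=\#\{m\ge0\colon\beta_m\le2^k\}.
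$$
The properties just listed give
\begin{equation}\label{MN}
2^k<\alpha_{N_k},\,\beta_{M_k}\le2^{k+1},\qquad kp<N_k\lesssim2^{kp'},\qquad kp'<M_k\lesssim2^{kp}.
\end{equation}
If both bumps are of logarithmic type, then for some $\gamma>0$
\begin{equation}\label{growth}
N_{k+\nu}\gtrsim2^{\gamma\nu}N_k,\qquad M_{k+\nu}\gtrsim2^{\gamma\nu}M_k\qquad(k,\nu\ge0).
\end{equation}
Indeed, if $\alpha_{2m}\le C\alpha_m$, then $\alpha_{2^jN_k}\le C^j2^{k+1}$. Hence $N_{k+\nu}>2^jN_k$ whenever $2C^j\le2^\nu$. The same applies to $M_k$.

\section{The main results. Strong type and weak type}
Call the pair $(\Phi_1,\Phi_2)$ \emph{sufficient}, for given $p$ and $d$, if \eqref{bump} implies \eqref{strong} for all \cz operators on every $\R^n$. All the counterexamples below are for the Hilbert transform on $\R$. The first theorem needs no regularity of the bump.

\begin{theorem}\label{thm2}
Let $p=2$ and $d\ge2$. The pair $(\Phi,\Phi)$ is sufficient if and only if
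\begin{equation}\label{sqrt}
\int_1^\infty\frac{dt}{\sqrt{t\,\Phi(t)}}<\infty.
\end{equation}
\end{theorem}

For two different bumps, or for $p\ne2$, the answer is expressed through the numbers
$$
c_k=2^{-k}M_k^{1/p}N_k^{1/p'}.
$$
We group the indices into blocks. Start with $k_0=0$, and put
$$
L_l=\max(M_{k_l},N_{k_l}),\qquad k_{l+1}=\min\{k\colon\min(M_k,N_k)>L_l\}.
$$
With $L_{-1}=0$, every $k$ in the block $\Gamma_l=\{k\colon k_l\le k<k_{l+1}\}$ satisfies
\begin{equation}\label{blocks}
L_{l-1}<\min(M_k,N_k)\le L_l\le\max(M_k,N_k)\le L_{l+1}.
\end{equation}
Let $\Gamma_l^+=\{k\in\Gamma_l\colon N_k\le M_k\}$ and $\Gamma_l^-=\Gamma_l\setminus\Gamma_l^+$, and set
$$
\cK=\sum_{l\ge0}\bigg[\Big(\sum_{k\in\Gamma_l^+}c_k^{p}\Big)^{1/p}+\Big(\sum_{k\in\Gamma_l^-}c_k^{p'}\Big)^{1/p'}\bigg].
$$

\begin{theorem}\label{thmp}
Let $1<p<\infty$, and let $\Phi_1,\Phi_2$ be of logarithmic type and satisfy \eqref{perez}.
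\begin{enumerate}
\item[(i)] If $\cK<\infty$, the pair is sufficient for every $d$, and \eqref{strong} holds with $C\lesssim[W]_1+[W]_2$.
\item[(ii)] If the pair is sufficient for some $d\ge3$, then $\cK<\infty$.
\item[(iii)] If the pair is sufficient for $d=2$, then $c_k\to0$.
\end{enumerate}
\end{theorem}

Weak type estimates with matrix weights are stated with the weight as a multiplier, as in \cite{CIMPR}. Only one bump is involved.

\begin{theorem}\label{thmw}
Let $1<p<\infty$ and $d\ge2$, and let $\Phi_1$ be any Young function. The condition $[W]_1<\infty$ implies
\begin{equation}\label{weak}
\|U^{1/p}\,TF\|_{L^{p,\infty}}\le C\,\|V^{1/p}F\|_{L^p}
\end{equation}
for all \cz operators if and only if $\int_1^\infty(t/\Phi_1(t))^{1/p}\,dt/t<\infty$.
\end{theorem}

By Lemma \ref{orl}(c), the integral conditions in Theorems \ref{thm2} and \ref{thmw} both say that $\sum_m1/\alpha_m<\infty$.

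\begin{remark}
We do not know whether part (ii) of Theorem \ref{thmp} holds for $d=2$ in general, nor what the exact criterion is for arbitrary pairs that are not of logarithmic type.
\end{remark}

\section{Examples: the logarithmic bumps of \cite{CRV}}
Let $\sigma_1,\sigma_2>0$, and put $s_1=p-1+\sigma_1$, $s_2=p'-1+\sigma_2$. Suppose that for large $t$
$$
\Phi_i(t)\asymp t(\log t)^{s_i}(\log\log t)^{\omega_i},\qquad\omega_i\ge0.
$$
These bumps are of logarithmic type and satisfy \eqref{perez}. For $d=1$ they are all sufficient \cite{CRV}. For large $k$ we have $N_k\asymp2^{kp/s_1}k^{-\omega_1/s_1}$ and $M_k\asymp2^{kp'/s_2}k^{-\omega_2/s_2}$. Since $(p-1)(p'-1)=1$,
$$
c_k\asymp2^{k(1-\sigma_1\sigma_2)/(s_1s_2)}\,k^{-\omega},\qquad\omega=\frac{\omega_1}{p's_1}+\frac{\omega_2}{ps_2}.
$$
As $\sup c_k\le\cK\le\sum c_k$, Theorem \ref{thmp} gives the following.

\begin{corollary}
Let $1<p<\infty$, $d\ge2$ and $\sigma_1,\sigma_2>0$. The pair
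$$
\Phi_1(t)\asymp t(\log t)^{p-1+\sigma_1},\qquad\Phi_2(t)\asymp t(\log t)^{p'-1+\sigma_2}
$$
is sufficient if and only if $\sigma_1\sigma_2>1$.
\end{corollary}

The blocks matter on the critical curve $\sigma_1\sigma_2=1$, where $c_k\asymp k^{-\omega}$. If $\sigma_1>1$, then $\Gamma_l=\Gamma_l^+$ for large $l$, and $k_{l+1}/k_l\to p's_1/(ps_2)>1$. So $\cK<\infty$ exactly when $\omega>1/p$. If $\sigma_1<1$, the condition is $\omega>1/p'$. If $\sigma_1=\sigma_2=1$, the blocks have length $O(\log k_l)$, and the condition jumps to $\omega>1$.

\section{Preliminary results}
A family $\cS$ of cubes from one dyadic lattice is \emph{sparse} if, for every $Q\in\cS$, the cubes of $\cS$ strictly inside $Q$ cover at most half of $Q$. We use the convex body domination theorem of Nazarov, Petermichl, Treil and Volberg in the following form.

\begin{theorem}[\cite{NPTV}]\label{cbd}
Let $T$ be a \cz operator on $\R^n$. There is $C=C(T,n,d)$ with the following property. For each bounded compactly supported $F\colon\R^n\to\R^d$ there are at most $C$ sparse families $\cS$ such that, for almost every $x$ and every $d\times d$ matrix $A$,
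$$
|A\,TF(x)|\le C\sum_{\cS}\sum_{Q\in\cS}\av{|AF|}{Q}\,\chi_Q(x).
$$
\end{theorem}

In \cite{NPTV} the vector $TF(x)$ is placed in a multiple of a sparse sum of the convex bodies $\{\av{\varphi F}{Q}\colon|\varphi|\le1\}$, and we apply $A$ to this inclusion. The passage to dyadic families with the constant $1/2$ uses the three lattice theorem and the splitting of sparse families from \cite{LN}.

\subsection{From matrix weights to scalar weights on one cube}
From now on $\sU=U^{1/p}$ and $\sV=V^{-1/p}$.

\begin{lemma}\label{fact}
Suppose that $[W]_1,[W]_2\le1$. For each cube $Q$, the kernel $W$ is bounded on $Q\times Q$ by a sum of $d$ terms of the form $\lambda\,u(x)^{1/p}v(y)^{1/p'}$, where $0<\lambda\lesssim1$ and
$$
\av uQ\lesssim1,\qquad\av vQ\lesssim1,\qquad\|u\|_{\Phi_1,Q}\lesssim\lambda^{-p},\qquad\|v\|_{\Phi_2,Q}\lesssim\lambda^{-p'}.
$$
\end{lemma}
\begin{proof}
By John's ellipsoid theorem there are positive definite matrices $\sP,\sR$ such that
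$$
|\sP e|\asymp\av{|\sU e|^p}{Q}^{1/p},\qquad|\sR e|\asymp\av{|\sV e|^{p'}}{Q}^{1/p'}\qquad(e\in\R^d).
$$
Applying this to the columns of $\sU(x)$ and $\sV(y)$, we get $\|\sU(x)\sR\|^p\asymp u_Q(x)$ and $\|\sV(y)\sP\|^{p'}\asymp v_Q(y)$.

Take a singular value decomposition $\sP\sR=\sum_i\lambda_i\,e_i(e_i')^T$, with orthonormal bases $(e_i)$ and $(e_i')$. The identity matrix equals $\sum_i\lambda_i(\sP^{-1}e_i)(\sR^{-1}e_i')^T$. Inserting it between $\sU(x)$ and $\sV(y)$ gives
$$
W(x,y)\le\sum_i\lambda_iu_i(x)^{1/p}v_i(y)^{1/p'},\qquad u_i=|\sU\sP^{-1}e_i|^p,\quad v_i=|\sV\sR^{-1}e_i'|^{p'}.
$$
Here $\av{u_i}Q\asymp\av{v_i}Q\asymp1$. Also $\lambda_i\sP^{-1}e_i=\sR e_i'$ and $\lambda_i\sR^{-1}e_i'=\sP e_i$. Therefore $\lambda_i^pu_i\lesssim u_Q$ and $\lambda_i^{p'}v_i\lesssim v_Q$, which gives the two Orlicz bounds. Finally, $\lambda_i^p\lesssim\av{u_Q}Q\lesssim1$.
\end{proof}

\subsection{Distribution functions and the reduction to a model sum}
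Assume \eqref{perez}, and normalize so that $[W]_1,[W]_2\le1$. Let $f=|V^{1/p}F|$ and $g\ge0$, with $\|f\|_p=\|g\|_{p'}=1$. We have $|\sU(x)F(y)|\le W(x,y)f(y)$. By Theorem \ref{cbd} and monotone convergence, \eqref{strong} follows from a uniform bound for
\begin{equation}\label{form}
\sum_{Q\in\cS}\frac1{|Q|}\int_Q\int_QW(x,y)f(y)g(x)\,dy\,dx
\end{equation}
over finite sparse families $\cS$.

View $\cS$ as a forest whose maximal cubes form generation $0$. For $Q\in\cS$, let $\Omega_m(Q)$ be the union of the cubes of $\cS$ that lie $m$ generations below $Q$. Then $|\Omega_m(Q)|\le2^{-m}|Q|$. Layers of this kind are also used in \cite{DLR}. To each cube we attach two distribution functions,
$$
X_Q(m)=\int_{Q\setminus\Omega_m(Q)}f^p,\qquad Y_Q(m)=\int_{Q\setminus\Omega_m(Q)}g^{p'}.
$$
A point belongs to $Q\setminus\Omega_m(Q)$ only when $Q$ is one of the $m$ smallest cubes of $\cS$ containing it. So $\sum_QX_Q(m)\le m$ and $\sum_QY_Q(m)\le m$. By H\"older's inequality,
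\begin{equation}\label{single}
\sum_{Q\in\cS}X_Q(M)^{1/p}Y_Q(N)^{1/p'}\le M^{1/p}N^{1/p'}.
\end{equation}

\begin{lemma}\label{red}
The sum \eqref{form} is at most a constant times
\begin{equation}\label{model}
\Lambda=\sum_{Q\in\cS}\ \sup_{k\ge0}\ \sum_{i,j\ge k}2^{k-i-j}X_Q(M_i)^{1/p}Y_Q(N_j)^{1/p'}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $Q$ and one term from Lemma \ref{fact}. Choose $k\ge0$ with $\lambda\asymp2^{-k}$. Split $Q$ into $E_k=Q\setminus\Omega_{N_k}(Q)$ and the sets $E_j=\Omega_{N_{j-1}}(Q)\setminus\Omega_{N_j}(Q)$, $j>k$. Then
$$
\int_{E_j}u\lesssim2^{(k-j)p}|Q|,\qquad j\ge k.
$$
For $j=k$ this is the bound on $\av uQ$. For $j>k$ it follows from Lemma \ref{orl}(a), since $\alpha_{N_{j-1}}>2^{j-1}$. H\"older's inequality on each $E_j$ gives
$$
\int_Qu^{1/p}g\lesssim|Q|^{1/p}\sum_{j\ge k}2^{k-j}Y_Q(N_j)^{1/p'}.
$$
In the same way, $\int_Qv^{1/p'}f\lesssim|Q|^{1/p'}\sum_{i\ge k}2^{k-i}X_Q(M_i)^{1/p}$. It remains to multiply the product of these two bounds by $\lambda/|Q|$.
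\end{proof}

\section{Estimating the model sum \eqref{model}}
\begin{proof}[Sufficiency in Theorem \ref{thm2}]
Condition \eqref{sqrt} implies \eqref{perez}. Here $M_k=N_k$ and $c_k=2^{-k}N_k$. In \eqref{model} we have $2^{k-i-j}\le2^{-\max(i,j)}$, so \eqref{single} gives
$$
\Lambda\le\sum_{i,j\ge0}2^{-|i-j|/2}\sqrt{c_ic_j}\lesssim\sum_{i\ge0}c_i=\sum_{m\ge0}\ \sum_{i\colon2^i\ge\alpha_m}2^{-i}\le\sum_{m\ge0}\frac2{\alpha_m}<\infty.
$$
\end{proof}

For Theorem \ref{thmp} we cannot afford to apply \eqref{single} term by term. The next lemma shows that terms whose depths lie on opposite sides of a common number add up in $\ell^p$.

\begin{lemma}\label{orth}
Let $\lambda_h\ge0$, and let $1\le N_h'\le L\le M_h'$ be integers, where $h$ runs over a finite set. Then
$$
\sum_{Q\in\cS}\max_h\lambda_hX_Q(M_h')^{1/p}Y_Q(N_h')^{1/p'}\le3p\Big(\sum_h\lambda_h^p\,M_h'\,(N_h')^{p-1}\Big)^{1/p}.
$$
\end{lemma}
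\begin{proof}
Call the cubes of generations $0,L,2L,\dots$ roots. For a root $R$, let $\cS_R$ consist of the cubes that lie $0,1,\dots,L-1$ generations below $R$. Define
$$
d\mu_R=\sum_h\lambda_h^p(N_h')^{p-1}f^p\chi_{R\setminus\Omega_{2M_h'}(R)}\,dx,\qquad Y_Q^*=\max_{1\le N\le L}\frac{Y_Q(N)}N.
$$
For $Q\in\cS_R$ we have $Q\setminus\Omega_{M_h'}(Q)\subset R\setminus\Omega_{2M_h'}(R)$, because $L\le M_h'$. So the term of our sum that corresponds to $Q$ is at most $\mu_R(Q)^{1/p}(Y_Q^*)^{1/p'}$.

We claim that for $t>0$
\begin{equation}\label{wk}
\sum_{Q\in\cS_R\colon Y_Q^*>t\mu_R(Q)}\mu_R(Q)\le\min\Big\{L\mu_R(R),\ \frac{Y_R(2L)}t\Big\}.
\end{equation}
The first bound holds because each generation consists of disjoint cubes. For the second, select a maximal cube $Q$ in the sum, together with $N\le L$ such that $Y_Q(N)>tN\mu_R(Q)$. Remove from the sum the cubes that lie $0,\dots,N-1$ generations below $Q$. Their total contribution is at most $N\mu_R(Q)<Y_Q(N)/t$. Repeat until no cubes remain. A cube selected later is either disjoint from $Q$ or contained in $\Omega_N(Q)$. Hence the selected sets $Q\setminus\Omega_N(Q)$ are disjoint. They lie in $R\setminus\Omega_{2L}(R)$, and \eqref{wk} follows.

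Integrating \eqref{wk} against $d(t^{1/p'})$, as in Kolmogorov's inequality, we get
$$
\sum_{Q\in\cS_R}\mu_R(Q)^{1/p}(Y_Q^*)^{1/p'}\le p\,\big(L\mu_R(R)\big)^{1/p}\,Y_R(2L)^{1/p'}.
$$
A point lies in $R\setminus\Omega_m(R)$ for at most $\lceil m/L\rceil$ roots. Therefore
$$
\sum_RY_R(2L)\le2,\qquad\sum_RL\mu_R(R)\le3\sum_h\lambda_h^p\,M_h'\,(N_h')^{p-1}.
$$
H\"older's inequality in $R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmp}(i)]
Write $2^{k-i-j}=2^{k-\min(i,j)}2^{-\max(i,j)}$, and sum the geometric series along each diagonal $i-j=\nu$. This gives $\Lambda\le2\sum_{\nu\in\mathbb Z}\Lambda_\nu$, where
$$
\Lambda_\nu=\sum_{Q\in\cS}\ \sup_{h\ge|\nu|}2^{-h}X_Q(M_h')^{1/p}Y_Q(N_h')^{1/p'}.
$$
Here $(M_h',N_h')=(M_i,N_j)$ for the pair with $i-j=\nu$ and $\max(i,j)=h$. By \eqref{growth}, there is $\gamma'>0$ such that
$$
c_h':=2^{-h}(M_h')^{1/p}(N_h')^{1/p'}\lesssim2^{-\gamma'|\nu|}c_h.
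$$

Restrict the supremum to $h\in\Gamma_l^+$. By \eqref{blocks}, $N_h'\le L_l\le M_h$. If $M_h'<L_l$, then $M_{h-|\nu|}<L_l\le M_h$, and this happens for at most $|\nu|$ values of $h$. Each of these contributes at most $c_h'$, by \eqref{single}. Lemma \ref{orth} with $L=L_l$ applies to all the others. So the contribution of $\Gamma_l^+$ to $\Lambda_\nu$ is
$$
\lesssim(1+|\nu|)\,2^{-\gamma'|\nu|}\Big(\sum_{h\in\Gamma_l^+}c_h^p\Big)^{1/p}.
$$
For $\Gamma_l^-$ we interchange $(f,p,M)$ and $(g,p',N)$. Summing over $l$ and $\nu$ gives $\Lambda\lesssim\cK$.
\end{proof}

\section{The weak type estimate}
\begin{proof}[Sufficiency in Theorem \ref{thmw}]
We use the usual removal of an exceptional set. Let $[W]_1\le1$ and $\|f\|_p=1$, and let $\mathcal M$ be the uncentered maximal operator over cubes. Given $E_0$ with $0<|E_0|<\infty$, put
$$
E=E_0\setminus\{\mathcal M(f^p)>C_n/|E_0|\},
$$
where $C_n$ is so large that $|E|\ge|E_0|/2$. It is enough to bound \eqref{form} with $g=\chi_E$ by $C|E_0|^{1/p'}$. Indeed, \eqref{weak} then follows by taking $E_0$ inside a level set of $|\sU\,TF|$.

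For each cube that contributes to \eqref{form} there are integers $i,j\ge0$ with
$$
2^{-i-1}<\av{f^p}Q\,|E_0|/C_n\le2^{-i},\qquad2^{-j-1}<|E\cap Q|/|Q|\le2^{-j}.
$$
By H\"older's inequality and Lemma \ref{orl}(a), its contribution is at most
$$
\av{f^p}Q^{1/p}\int_{E\cap Q}u_Q^{1/p}\lesssim|E_0|^{-1/p}\,2^{-i/p-j/p'}\,\frac{|Q|}{\alpha_j}.
$$
By sparseness and the weak type of $\mathcal M$, the cubes with given $i,j$ satisfy $\sum|Q|\lesssim2^{\min(i,j)}|E_0|$. Since $\sum_i2^{\min(i,j)-i/p-j/p'}\lesssim1$, the whole sum is $\lesssim|E_0|^{1/p'}\sum_j1/\alpha_j$.
\end{proof}

\section{Why is the square root in \eqref{sqrt} needed?}
Our examples are weights of rank one that concentrate on the same set and have almost orthogonal ranges. Simultaneous concentration in orthogonal directions is also the mechanism of \cite{DPTV}. In the simplest case the resulting operator is a commutator. The link between commutators and matrix weights is well known; see \cite{IPT}.

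\subsection{Models}
Let $HF(x)=\mathrm{p.v.}\int F(y)(x-y)^{-1}dy$.

\begin{defin}
A \emph{model} in $\R^d$ consists of finitely many disjoint closed intervals in $[0,1]$, called cells, a probability density $w$, and two $\R^d$-valued functions $a,b$. The three functions are constant on each cell and vanish outside the cells. We require that $\kappa(x,y)=a(x)\cdot b(y)$ be zero when $x$ and $y$ lie in the same cell. The \emph{kernel} and the \emph{energy} of the model are
$$
W(x,y)=w(x)^{1/p}|\kappa(x,y)|\,w(y)^{1/p'},\qquad\cE=\iint\frac{\kappa(x,y)}{x-y}\,w(x)w(y)\,dx\,dy.
$$
\end{defin}

To compute $[W]_1$ and $[W]_2$ for a model it is enough to use intervals $I\subset[0,1]$, since replacing $I$ by $I\cap[0,1]$ can only increase the norms. A model in $\R^d$ is also a model in any higher dimension.

\begin{lemma}\label{patch}
Suppose there are models in $\R^d$ with $\cE_j\to\infty$.
\begin{enumerate}
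\item[(a)] If $[W_j]_1$ and $[W_j]_2$ are bounded, then there are $d\times d$ weights that satisfy \eqref{bump} and for which \eqref{strong} fails with $T=H$.
\item[(b)] If $[W_j]_1$ is bounded and each $w_j$ is constant on its support, then there are $d\times d$ weights with $[W]_1<\infty$ for which \eqref{weak} fails with $T=H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi_a$ be the orthogonal projection onto the span of $a$. Put
$$
\sU_j=w_j^{1/p}|a_j|\,\pi_{a_j},\qquad\sV_j=w_j^{1/p'}|b_j|\,\pi_{b_j}.
$$
Then $\|\sU_j(x)\sV_j(y)\|=W_j(x,y)$. Let $S_j\ge1$ bound the norms of $\sU_i,\sV_i$ for all $i\le j$, and let $R_j\ge1$ be large in terms of $j$ and $S_j$. Translate the $j$-th model to a unit interval $J_j$, so that the $R_j$-neighborhoods of the $J_j$ are disjoint. Choose a continuous function $0<\varepsilon\le1$ with $\int\varepsilon\le1$ and with $\varepsilon\le1/S_j$ on the $j$-th neighborhood. Define the weights by
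$$
U^{1/p}=\sU=\varepsilon\,\mathrm{Id}+\sum_j\sU_j,\qquad V^{-1/p}=\sV=\varepsilon\,\mathrm{Id}+\sum_j\sV_j.
$$

If an interval $I$ meets no $J_j$, then $W\le1$ on $I\times I$. Otherwise let $j$ be the largest index for which $I$ meets $J_j$. If $|I|<R_j$, then $W\le W_j+3$ on $I\times I$. If $|I|\ge R_j$, then $\|\sU\|$ and $\|\sV\|$ are at most $2S_j$ on $I$, and their averages over $I$ are at most $(jS_j+1)/R_j$. For $R_j$ large enough this gives $u_I,v_I\le1$ on $I$. So the required bump conditions hold.

Take $F=w_jb_j$. Then $|\sV^{-1}F|\le w_j^{1/p}$, so $\|V^{1/p}F\|_p\le1$. On the other hand $|\sU\,HF|\ge w_j^{1/p}|a_j\cdot HF|$, and hence
$$
\int|\sU\,HF|\,w_j^{1/p'}\ge\int w_j\,a_j\cdot HF=\cE_j.
$$
The left side is at most $\|\sU\,HF\|_p$. If $w_j=\chi_E/|E|$, it is also at most $p'\|\sU\,HF\|_{p,\infty}$.
\end{proof}

\subsection{A Cantor set}\label{cantor}
Fix an integer $q\ge2p'$, and let $r=2^{-q-1}$. Start from $[0,1]$ and, $N$ times, replace each interval by its two end subintervals of relative length $r$. Generation $j$ consists of $2^j$ intervals of length $r^j$. Call a probability density \emph{balanced} if it gives mass $2^{-N}$ to each interval of generation $N$.

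Let $t_0,\dots,t_{N-1}$ be positive numbers with $t_{j+1}\le t_j/4$. On generation $N$ define
$$
\theta(x)=\sum_{j<N}t_j\epsilon_j(x),
$$
where $\epsilon_j(x)=1$ if $x$ lies in the right child of its interval of generation $j$, and $\epsilon_j(x)=0$ otherwise.

If $x>y$ lie in different children of an interval of generation $j$, then $\theta(x)-\theta(y)\ge\frac23t_j$ and $x-y\le r^j$. For balanced densities $w,w'$, the pairs separated in this way, in either order, have mass $2^{-j-1}$. Therefore
\begin{equation}\label{energy}
\iint\frac{\theta(x)-\theta(y)}{x-y}\,w'(x)w(y)\,dx\,dy\ge\frac13\sum_{j<N}2^{qj}t_j.
\end{equation}
An interval $I$ with $r^{j+1}<|I|\le r^j$, where $0\le j\le N$, meets at most one interval of generation $j$. So, for balanced $w$ and with $t_N=0$,
\begin{equation}\label{local}
\av wI\le A_j:=2^{qj}/r,\qquad\operatorname{osc}_I\theta\le\tfrac43t_j.
\end{equation}

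\begin{proof}[Necessity in Theorems \ref{thm2} and \ref{thmw}]
Suppose that $\sum1/\alpha_m=\infty$. Take
$$
t_j=\frac{2^{-qj}}{\alpha_{q(N-j)}},\qquad j<N.
$$
Then $t_{j+1}/t_j\le2^{-q+q/p}\le1/4$. On generation $N$ put $w=2^{qN}$, $a=(\theta,1)$ and $b=(1,-\theta)$. This is a model in $\R^2$ with $\kappa(x,y)=\theta(x)-\theta(y)$. By \eqref{energy}, $\cE\ge\frac13\sum_{j=1}^N1/\alpha_{qj}$, which tends to infinity with $N$.

If $|I|\le r^N$, then $W=0$ on $I\times I$. If $r^{j+1}<|I|\le r^j$ with $j<N$, then Lemma \ref{orl}(b) and \eqref{local} give $\|w\|_{\Phi_1,I}\le A_j\alpha_{q(N-j)}^p$. Hence
$$
\|u_I\|_{\Phi_1,I}^{1/p}\le\tfrac43t_j\,\av wI^{1/p'}\|w\|_{\Phi_1,I}^{1/p}\le\tfrac43t_jA_j\alpha_{q(N-j)}=\frac4{3r}.
$$
Thus $[W]_1$ is bounded uniformly in $N$. When $p=2$ and $\Phi_1=\Phi_2$, the kernel is symmetric and $[W]_2=[W]_1$. Lemma \ref{patch} now proves both statements.
\end{proof}

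\section{Bellman proof of necessity in Theorem \ref{thmp}: the main inequality}
In this section and the next, the bumps are as in Theorem \ref{thmp}. Call a model in $\R^3$ \emph{admissible} if $[W]_1,[W]_2\le1$ and, on the cells,
$$
a=(\xi,\zeta_1,1),\qquad b=(\eta,1,\zeta_2),\qquad|\xi|,|\eta|,|\zeta_1|,|\zeta_2|\le1.
$$
Thus $\kappa(x,y)=\xi(x)\eta(y)+\zeta_1(x)+\zeta_2(y)$. The \emph{trivial} model has $w=\chi_{[0,1]}$ and $\xi=\eta=\zeta_1=\zeta_2=0$. For $D\ge0$ define the Bellman function
$$
\bB(D)=\sup\{\cE\colon\text{the model is admissible and }w\le2^D\}.
$$
Let $\bB_0(D)$ be the same supremum over models with $\zeta_2=0$. After the last coordinate is dropped, these are models in $\R^2$. Both functions are nonnegative and nondecreasing. Put $q_1=2q+8$.

\begin{theorem}\label{mainineq}
There are $c>0$ and $k_*$ such that, if $k\ge k_*$, $N_k\le M_k\le D\le2M_k$ and $2^{-kp}\le\tau\le1$, then
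\begin{equation}\label{MI}
\bB(D+q_1N_k)\ge\tau\,\bB(N_k)+(1-\tau)\,\bB(D)+c\,2^{-k}N_k\,\tau^{1/p'}.
\end{equation}
The function $\bB_0$ satisfies the same inequality with the first term on the right omitted.
\end{theorem}

We first show that a bounded function can satisfy this only under the conditions of Theorem \ref{thmp}.

\begin{proof}[Proof of Theorem \ref{thmp}(ii) and (iii)]
Suppose the pair is sufficient for some $d\ge3$. By Lemma \ref{patch}, $\bB$ is bounded. Fix a large $l$, and put $\Delta(D)=\bB(D)-\bB(L_{l-1})$ for $D\ge L_{l-1}$.

Let $k\in\Gamma_l^+$ and $M_k\le D\le2M_k$. Write
$$
\Delta=\Delta(D),\qquad\Delta'=\Delta(D+q_1N_k),\qquad\varepsilon=c\,2^{-k}N_k.
$$
Since $N_k>L_{l-1}$, inequality \eqref{MI} gives
\begin{equation}\label{step}
\Delta'\ge(1-\tau)\Delta+\varepsilon\tau^{1/p'}.
\end{equation}
Taking $\tau=1$ shows that $\Delta'\ge\varepsilon$. Now take $\tau=(\varepsilon/(2\Delta'))^p\le1$. This is at least $2^{-kp}$ for large $l$, because $\Delta'$ is bounded and $N_k\to\infty$. For this choice $\varepsilon\tau^{1/p'}=2\tau\Delta'$, so $\Delta'-\Delta\ge\tau\Delta'$. Consequently
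$$
(\Delta')^p-\Delta^p\ge(\Delta')^{p-1}(\Delta'-\Delta)\ge\tau(\Delta')^p=(\varepsilon/2)^p.
$$
Add these inequalities for $D=M_k,\ M_k+q_1N_k,\dots$, as long as $D\le2M_k$. There are at least $M_k/(q_1N_k)$ of them, so
\begin{equation}\label{gain}
\Delta\big((q_1+2)M_k\big)^p-\Delta(M_k)^p\gtrsim2^{-kp}N_k^{p-1}M_k=c_k^p.
\end{equation}
By \eqref{growth}, the intervals $[M_k,(q_1+2)M_k]$ have bounded overlap. Summing \eqref{gain} over $k\in\Gamma_l^+$ and using \eqref{blocks}, we obtain
$$
\Big(\sum_{k\in\Gamma_l^+}c_k^p\Big)^{1/p}\lesssim\bB\big((q_1+2)L_{l+1}\big)-\bB(L_{l-1}).
$$
Since $k_{l+\nu}\ge k_l+\nu$, we also have $L_{l+\nu}\gtrsim2^{\gamma\nu}L_l$. Hence the intervals $[L_{l-1},(q_1+2)L_{l+1}]$ have bounded overlap too. As $\bB$ is monotone and bounded, the part of $\cK$ that comes from the sets $\Gamma_l^+$ is finite.

For the other part, interchange $(p,\Phi_1)$ and $(p',\Phi_2)$. This swaps $M_k$ and $N_k$, and it preserves $c_k$ and $\Gamma_l$. If $(w,a,b)$ is a model for the new data, then $(w,-b,a)$ is a model for the old data, with the same energy and the transposed kernel. So the Bellman function of the new data is bounded as well. The argument above then shows that the part of $\cK$ from the sets $\Gamma_l^-$ is finite. This proves (ii).

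If the pair is sufficient for $d=2$, then $\bB_0$ is bounded. Now \eqref{step} and \eqref{gain} hold with $\Delta=\bB_0$, for all large $k$ with $N_k\le M_k$. The left side of \eqref{gain} tends to zero. The indices with $N_k>M_k$ are handled by the same interchange, and (iii) follows.
\end{proof}

\section{Last step: building a new model from two old ones}
\begin{proof}[Proof of Theorem \ref{mainineq}]
Write $N=N_k$, $\lambda=2^{-k}$ and $\delta=2^{-(q+4)N}$. By \eqref{MN}, $\tau\ge\lambda^p\ge2^{-N}$. Take admissible models $\mathcal A_0$ and $\mathcal A_1$ whose densities are at most $2^N$ and $2^D$, and let $\cE_0,\cE_1$ be their energies. A constant $0<c_0\le1/4$ will be chosen below. The implied constants do not depend on $c_0$, $k$, $D$ or $\tau$.

\smallskip
\emph{The construction.} Use the Cantor set of Section \ref{cantor} with $t_j=2^{-qj}$ for $j<N$, so that $0\le\theta\le4/3$. In each interval of generation $N$ place two closed intervals $P$, called pieces. The left one, at the left end, receives mass $m_P=\tau2^{-N}$. The right one, at the right end, receives mass $m_P=(1-\tau)2^{-N}$; it is omitted if $\tau=1$. The length of each piece is $|P|=\delta^2m_P$. Distinct pieces are then at distance at least $r^N/2$. Set
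$$
\eta_P=-\tfrac12\theta|_P,\qquad
\xi_P=\begin{cases}c_0\lambda\tau^{-1/p}&\text{for left pieces},\\0&\text{for right pieces}.\end{cases}
$$

Transplant $\mathcal A_0$ to each left piece, and $\mathcal A_1$ to each right piece, by the increasing affine change of variable. Mark the transplanted functions by a tilde, and define on the cells in $P$
\begin{gather*}
w=\delta^{-2}\tilde w,\qquad\xi=\xi_P+\delta\tilde\xi,\qquad\eta=\eta_P+\delta\tilde\eta,\\
\zeta_1=-\eta_P\,\xi+\delta^2\tilde\zeta_1,\qquad\zeta_2=-\delta\,\xi_P\,\tilde\eta+\delta^2\tilde\zeta_2.
\end{gather*}
Then $\int_Pw=m_P$ and $w\le2^{D+q_1N}$. The other four functions are bounded by $1$, since $|\xi_P|\le1/4$ and $|\eta_P|\le2/3$. Substituting them into $\kappa$, we find that on the cells
\begin{align}
\kappa(x,y)&=\delta^2\tilde\kappa(x,y),&&x,y\in P,\label{same}\\
\kappa(x,y)&=\tfrac12\xi_P\big(\theta(x)-\theta(y)\big)+O(\delta),&&x\in P,\ \text{any }y.\label{cross}
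\end{align}
By \eqref{same}, we have obtained a model. Let $w_0$ be the restriction of $w$ to the left pieces. Both $w$ and $w_0/\tau$ are balanced.

\smallskip
\emph{The bump conditions.} By \eqref{same}, $W=\widetilde W$ on $P\times P$. So an interval that meets only one piece inherits both conditions, with the constant $1$.

Let $I\subset[0,1]$ meet at least two pieces. Then $r^{j+1}<|I|\le r^j$ for some $0\le j\le N$. Put $A=A_j$, so that $1\le A\lesssim2^{qN}$. By \eqref{local}, $\av wI\le A$ and $\av{w_0}I\le\tau A$. We also have
$$
w_0\le2^{(q_1+1)N}\le\tau A\,2^{(q_1+2)N},\qquad w\le A\,2^{(q_1+2)M_k}.
$$
The bumps are of logarithmic type, so \eqref{MN} gives $\alpha_{(q_1+2)N}\lesssim\lambda^{-1}$ and $\beta_{(q_1+2)M_k}\lesssim\lambda^{-1}$. Moreover, $\alpha_m$ grows at most polynomially, $M_k\lesssim2^{kp}$ and $N\gtrsim2^{\gamma k}$. Hence $\alpha_{(q_1+2)M_k}\le2^N$ for large $k$. By Lemma \ref{orl}(b),
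$$
\|w_0\|_{\Phi_1,I}\lesssim\tau A\lambda^{-p},\qquad\|w\|_{\Phi_2,I}\lesssim A\lambda^{-p'},\qquad\|w\|_{\Phi_1,I}\le A\,2^{Np}.
$$
By \eqref{cross} and \eqref{local}, on $I\times I$
$$
W(x,y)\lesssim\Big(c_0\lambda\tau^{-1/p}A^{-1}w_0(x)^{1/p}+\delta\,w(x)^{1/p}\Big)\,w(y)^{1/p'}.
$$
It follows that
\begin{align*}
\|u_I\|_{\Phi_1,I}^{1/p}&\lesssim\big(c_0A^{-1/p'}+\delta A^{1/p}2^N\big)A^{1/p'}\lesssim c_0+2^{-3N},\\
\|v_I\|_{\Phi_2,I}^{1/p'}&\lesssim\big(c_0\lambda A^{-1/p'}+\delta A^{1/p}\big)A^{1/p'}\lambda^{-1}\lesssim c_0+2^{-3N}.
\end{align*}
Fix $c_0$ small and then $k_*$ large, so that both quantities are at most $1$. The new model is admissible.

\smallskip
\emph{The energy.} By \eqref{same} and a change of variables, the square $P\times P$ contributes $m_P\cE_0$ for a left piece and $m_P\cE_1$ for a right piece. These contributions add up to $\tau\cE_0+(1-\tau)\cE_1$.

For distinct pieces we use \eqref{cross}. By \eqref{energy} with $w'=w_0/\tau$, its first term contributes at least $\frac16c_0\lambda\tau^{1/p'}N$. The error term contributes $O(\delta r^{-N})=O(2^{-3N})$. Since $\lambda\tau^{1/p'}\ge\lambda^p\ge2^{-N}$, for large $k_*$ we get
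$$
\cE\ge\tau\cE_0+(1-\tau)\cE_1+\tfrac1{12}c_0\lambda N\tau^{1/p'}.
$$
Taking suprema over $\mathcal A_0$ and $\mathcal A_1$ gives \eqref{MI}.

Finally, let $\mathcal A_0$ be trivial and let $\mathcal A_1$ have $\zeta_2=0$. Then $\xi_P\tilde\eta=0$ on every piece, so the new model has $\zeta_2=0$ too. This proves the statement about $\bB_0$.
\end{proof}

\section{Appendix: translating to the notation of \cite{CIM}}
The bump conditions in \cite{CIM} are iterated Orlicz norms of $W(x,y)$. The order of iteration does not matter. To see this, let $\mathcal X,\mathcal Y$ be normalized Orlicz norms on $Q$. If the norms $e\mapsto\|\,|\sU e|\,\|_{\mathcal X}$ and $e\mapsto\|\,|\sV e|\,\|_{\mathcal Y}$ are finite, take John matrices $\sP,\sR$ for them, as in Lemma \ref{fact}. Both iterated norms are then comparable to $\|\sP\sR\|$. Otherwise both are infinite.

The condition with two simultaneous bumps uses the Young functions $\Phi_1(t^p)$ in $x$ and $\Phi_2(t^{p'})$ in $y$. Our $[W]_1$ is obtained by replacing the second of them with $t^{p'}$, and $[W]_2$ by replacing the first with $t^p$. For $p=2$, condition \eqref{bump} is equivalent to
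$$
\sup_Q\big\|\operatorname{tr}\big(U\av{V^{-1}}Q\big)\big\|_{\Phi_1,Q}<\infty,\qquad
\sup_Q\big\|\operatorname{tr}\big(\av UQV^{-1}\big)\big\|_{\Phi_2,Q}<\infty.
$$

\end{document}
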